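# Ferromagnetism in the tilted Hubbard model at arbitrary hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** To second order in the hopping, a large tilt makes the superexchange of a fermionic Mott insulator ferromagnetic. We prove that this ferromagnetism does not require the Mott limit. When the tilt $E$ exceeds the repulsion $U$ by a universal factor, the Hubbard model has a nonnegative effective Hamiltonian whose relative change per Bloch period is exponentially small in $E/U$. Neither the threshold nor the rate depends on the hopping, filling, dimension or volume. The ground states are fully polarized, at half filling in every dimension and at every lower filling in one dimension. We also solve the one-magnon problem and show that the second-order exchange coupling gives the exact spin stiffness at any hopping. At half filling and weak hopping, the many-body ferromagnetism extends to almost every ratio $E/U>1$, with a stretched-exponential lifetime.

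## I. Introduction

A particle on a tilted lattice performs Bloch oscillations, and its eigenstates form a Wannier–Stark ladder [2]. How interactions change this picture is a long-standing question for solids in strong electric fields, and cold atoms have made it directly accessible. Tilted optical lattices show slow relaxation and kinetic constraints [3]. A potential offset also changes the size and sign of the superexchange, for bosons [4] and for fermions [5].

Takasan and Tezuka [1] found that the half-filled Hubbard chain with hopping $t_h$, repulsion $U$ and tilt $E$ behaves as a Heisenberg chain with coupling

$$J_{\rm eff}=\frac{4t_h^2U}{U^2-E^2}.\tag{1}$$

They thereby extended a formula for $E<U$ [6] to $E>U$, where the coupling is ferromagnetic. Their evidence consists of second-order expansions and simulations of ten sites, for $t_h\ll U$. It leaves open whether the ferromagnetism survives large hopping or doping, how Eq. (1) is corrected, and how long a macroscopic system can avoid heating.

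In this paper we address these questions without expanding in $t_h$. The main tool is a bound on nested commutators of Hubbard interactions written in arbitrary one-particle bases. Because it makes no use of locality, it yields a heating bound that is independent of the hopping. We then identify the ground states of the effective Hamiltonian, compute the spin stiffness exactly, and derive the consequences for real-time dynamics. The proofs are in the appendices.

## II. Model

We take the lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $L\ge3$, with the same tilt along every axis. In the velocity gauge,

$$H(t)=-t_h\sum_{x,a,\sigma}\left(e^{iEt}c^\dagger_{x+e_a,\sigma}c_{x\sigma}+{\rm h.c.}\right)+UD,\qquad D=\sum_x n_{x\uparrow}n_{x\downarrow},\tag{2}$$

with $t_h,U,E>0$. For $d=1$ this is the periodic version of the model of Ref. [1]. We write $T=2\pi/E$ and $R=t_h/E$, and denote the particle number by $N$. Half filling means $N=|\Lambda|$.

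The band energy $-2t_h\sum_a\cos(k_a-Et)$ integrates to zero over a period, so the free propagator $\Gamma(t)$ satisfies $\Gamma(T)=1$. Define

$$D(t)=\Gamma(t)^\dagger D\,\Gamma(t),\qquad \bar D=\frac1T\int_0^TD(t)\,dt\ \ge0.\tag{3}$$

Let $W(t)$ solve $i\dot W=UD(t)W$ with $W(0)=1$. Then $W\equiv W(T)$ is the exact one-period propagator of Eq. (2).

We measure spin misalignment by the ferromagnetic Heisenberg operator

$$\mathcal M=\sum_{\langle xy\rangle}f_{xy},\qquad f_{xy}=\tfrac14-\mathbf S_x\cdot\mathbf S_y\ge0.\tag{4}$$

Its kernel is the multiplet of total spin $|\Lambda|/2$. Below, $C$ and $c$ denote positive constants that never depend on $L$ and may change from line to line.

## III. Conservation of the averaged double occupancy

For $t_h\gtrsim E$, Wannier–Stark orbitals overlap strongly and the fermions cannot be treated as spins on sites. The operator $\bar D$ nevertheless remains under control. Our main result is the following.

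**Theorem 1.** *Suppose that $n=\lfloor E/(32\pi U)\rfloor\ge6$, and put $\delta=80\sqrt n\,e^{-n}$. Let $K$ be the Floquet–Magnus Hamiltonian of $UD(t)$, truncated at order $U^n$. For all $t_h$, $d$ and $L$, on the whole Fock space,*

$$(1-3/n)\,U\bar D\le K\le(1+3/n)\,U\bar D,\tag{5}$$

$$(1-\delta)K\le W^\dagger KW\le(1+\delta)K.\tag{6}$$

*For every polynomial $X$ of degree at most $q$ in the fermion operators,*

$$\|W^\dagger XW-e^{iKT}Xe^{-iKT}\|\le2^{q+1-n}\|X\|.\tag{7}$$

Equation (7) says that $K$ generates the motion of few-body observables over a period. Equation (6) says that it is conserved for about $1/\delta$ periods, which is exponentially many in $E/U$.

All these bounds are independent of the hopping, so they include the case $U\ll E\ll t_h$. Moreover, the errors in Eqs. (5) and (6) are *relative*. They remain informative at arbitrarily small energy density, and even for a single excitation in an arbitrarily large system.

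The proof in Appendix A uses only that the one-body evolution is spin independent and that $\Gamma(T)=1$. With $n=\lfloor1/(16UT)\rfloor$, it therefore also covers ac driving at exact dynamical localization.

## IV. Effective spin Hamiltonian

By Eq. (5), $K$ and $\bar D$ have the same zero-energy states. We determine them in Appendix B.

**Theorem 2.** *(a) For $d=1$, any $t_h>0$ and any $N\le L$, the kernel of $\bar D$ consists exactly of the states of total spin $N/2$.*

*(b) At half filling in any dimension, for any $R_0$ and $0<R\le R_0$,*

$$C^{-1}(D+R^2\mathcal M)\le\bar D\le C(D+R^2\mathcal M),\tag{8}$$

*where $C$ depends only on $d$ and $R_0$.*

Under the hypothesis of Theorem 1, every ground state of $K$ is therefore a saturated ferromagnet in both cases. At half filling, $K$ is bounded above and below by a doublon energy plus a ferromagnetic Heisenberg energy, and this holds for the entire spectrum.

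The exchange constant can be found exactly, with no condition that $E/U$ be large. Flip one spin of the half-filled polarized state on the infinite lattice. The resulting excitation is neutral, so it has a conserved momentum $k$. Let $\mathcal J_m$ denote the Bessel functions, and set

$$z_a=4R\,|\sin(k_a/2)|,\qquad w_m=\sum_{m_1+\dots+m_d=m}\ \prod_a\mathcal J_{m_a}(z_a)^2.$$

**Theorem 3.** *For all $t_h,U,E>0$, the one-flip energies $\omega\notin U+E\mathbb Z$ are exactly the roots of*

$$U\sum_{m\in\mathbb Z}\frac{w_m}{U+mE-\omega}=1.\tag{9}$$

*If $U/E\notin\mathbb Z$, the magnon branch through $\omega(0)=0$ satisfies*

$$\omega(k)=-J_{\rm eff}\sum_a(1-\cos k_a)+O(|k|^4).\tag{10}$$

*If $E>U$ and $k\neq0$, there is no root in $(U-E,0]$. There is exactly one root in $(0,U)$ whenever $w_0\ne0$.*

The proof is in Appendix C. Thus the stiffness given by Eq. (1) receives no correction at any order in $t_h$, and it is positive for every $E>U$. For $d=1$, Newberger's sum rule [7] turns Eq. (9) into

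$$\pi U\,\mathcal J_\mu(z)\mathcal J_{-\mu}(z)=E\sin\pi\mu,\qquad \mu=(U-\omega)/E.$$

When $E/U$ is of order one, several doublons can be created resonantly at rational ratios. Related high-order resonances are studied in Ref. [8]. We exclude them by assuming

$$|pE+qU|\ge\kappa U\max(|p|,|q|)^{-\nu}\quad\text{for all }(p,q)\in\mathbb Z^2\setminus\{0\},\tag{11}$$

with some $\kappa>0$ and $\nu\ge1$. Almost every ratio satisfies this condition, and $E/U=\sqrt2$ does so with $\nu=1$.

**Theorem 4.** *Fix $d$ and a ratio $E/U$ obeying Eq. (11). At half filling and sufficiently small $t_h/U$, the Schrieffer–Wolff Hamiltonian $H_{\rm SW}$ of Appendix D, taken to order $n_*\asymp(U/t_h)^{1/(1+\nu)}$, commutes with $D$ and satisfies*

$$\pm\left(H_{\rm SW}-UD+J_{\rm eff}\mathcal M\right)\le C\frac{t_h^2}{U}D+C\frac{t_h^3}{U^2}\mathcal M.\tag{12}$$

*For $E>U$, its ground states are exactly the saturated ferromagnets.*

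We now compare these results with earlier work. The effective Hamiltonians of Refs. [1,3–6] are low-order expansions in the hopping. General prethermalization theorems [9–11] give exponential or stretched-exponential lifetimes, and Ref. [11] includes strong electric fields. They require a small local norm, which in the present model grows with the hopping. Their errors are also additive per site, so they lose all information on sufficiently weak spin textures. Recent rigorous results on interacting Stark localization [12] concern a fixed number of particles.

The positivity mechanism behind Theorem 2 is that of flat-band ferromagnetism [13], which has recently been adapted to localized moiré orbitals [14]. Bounding a commutator by the few-body degree of an operator goes back to Kuwahara [15]. The new step is a bound relative to the double occupancy that holds in arbitrary bases (Lemma 2). Theorem 4 combines a standard normal form [11,16] with relative estimates.

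## V. Real-time spin dynamics

The relative bounds imply that ferromagnetic correlations persist under the exact evolution.

**Theorem 5.** *Let the initial state have one fermion on each site, with an arbitrary spin state.*

*(a) Under the hypothesis of Theorem 1, for $R\le R_0$ and $t=mT$ with $0\le m\le1/\delta$,*

$$\langle\mathcal M\rangle_t\le C\langle\mathcal M\rangle_0,\qquad\langle D\rangle_t\le CR^2\langle\mathcal M\rangle_0,$$

*where $C$ depends only on $d$ and $R_0$.*

*(b) Under the hypotheses of Theorem 4, for $0\le Ut\le\exp[c(U/t_h)^{1/(1+\nu)}]$,*

$$|\langle\mathcal M\rangle_t-\langle\mathcal M\rangle_0|+\langle D\rangle_t\le C\,(t_h/U)\,\langle\mathcal M\rangle_0.$$

Part (a) follows by iterating Eq. (6), using $(1+\delta)^m\le e$, and applying Eqs. (5) and (8) at both ends. Part (b) is proved in Appendix D.

As an example, take a planar spin spiral of wave vector $k\ne0$. It has no net magnetization, and $\langle\mathcal M\rangle_0\le|\Lambda|\,|k|^2/8$. By Eq. (B2), throughout either time window,

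$$\frac1{|\Lambda|}\sum_x\langle\mathbf S_x\cdot\mathbf S_{x+r}\rangle_t\ge\frac14-C|k|^2|r|^2\qquad(r\neq0).\tag{13}$$

Nearly saturated correlations therefore survive over distances of order $1/|k|$, however small $k$ is. Persistence alone does not determine the sign of the exchange, since part (b) also holds for $E<U$. The sign is fixed by Theorems 1–4.

Theorem 3 also quantifies the time reversal proposed in Ref. [1] at $E=\sqrt2U$. In one dimension, Eq. (C1) gives

$$\omega(k)\big|_{E=0}+\omega(k)\big|_{E=\sqrt2U}=-\frac{768}{7}\frac{t_h^4}{U^3}\sin^4\frac k2+O(k^6).\tag{14}$$

The magnon dispersion is reversed exactly at order $k^2$ for every $t_h/U$, but not at order $k^4$.

## VI. Experimental platforms

Fermions in tilted optical lattices [3,5] allow $t_h$, $U$ and $E$ to be tuned separately. Equation (10) could be tested through the precession of a weakly canted spiral, whose frequency should follow Eq. (1) at long wavelengths even outside the Mott regime. The regime of Theorem 1 can be approached by reducing $U$ with a Feshbach resonance, at the cost of slower spin dynamics.

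## VII. Summary and Outlook

We have shown that the tilted Hubbard model is a long-lived ferromagnet at every hopping once $E/U$ exceeds a universal threshold. At weak hopping and half filling, the same is true for almost every $E/U>1$. The second-order exchange coupling gives the exact stiffness of the polarized state.

Several questions remain open. The threshold $E\ge192\pi U$ is not optimized. Below it, for large hopping or resonant ratios, our only result is the one-magnon solution. Our ground-state statements concern the quasi-conserved Hamiltonians $K$ and $H_{\rm SW}$, and we do not prove long-range order at positive temperature. It would also be interesting to determine whether doping preserves the ferromagnetism for $d\ge2$.

## Appendix A: Floquet perturbation theory

### 1. Two one-particle bases

For a unitary matrix $g$, put $c'_{z\sigma}=\sum_xg_{zx}c_{x\sigma}$. Let $b_x=c_{x\downarrow}c_{x\uparrow}$, $b'_z=c'_{z\downarrow}c'_{z\uparrow}$ and $D'=\sum_zb_z'^\dagger b'_z$. We call $D'$ a rotated doublon number. Every $D(t)$ is of this form, and any two such operators are related as $D$ and $D'$ are. For a family of vectors we write $\|v_z\|_2=(\sum_z\|v_z\|^2)^{1/2}$.

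**Lemma 1.** *For every $g$, real $\theta$ and state $\psi$,*

$$\|(e^{i\theta D}b'_ze^{-i\theta D}-b'_z)\psi\|_2\le6|\sin(\theta/2)|\,\langle D\rangle_\psi^{1/2}.\tag{A1}$$

*In particular, $\|[D,b'_z]\psi\|_2\le3\langle D\rangle_\psi^{1/2}$.*

*Proof.* Put $u=e^{-i\theta}-1$ and $A_{z\sigma}=\sum_xg_{zx}n_{x\bar\sigma}c_{x\sigma}$, where $\bar\sigma$ is the opposite spin. Then

$$c'_{z\sigma}(\theta)\equiv e^{i\theta D}c'_{z\sigma}e^{-i\theta D}=c'_{z\sigma}+uA_{z\sigma}.$$

The anticommutation relations give $\{A_{z\downarrow},c'_{z\uparrow}\}=-\sum_xg_{zx}^2b_x$. Hence

$$e^{i\theta D}b'_ze^{-i\theta D}-b'_z=u\Big[c'_{z\downarrow}(\theta)A_{z\uparrow}-c'_{z\uparrow}A_{z\downarrow}-\sum_xg_{zx}^2b_x\Big].$$

Since $g$ is unitary, $\|A_{z\sigma}\psi\|_2^2=\sum_x\|n_{x\bar\sigma}c_{x\sigma}\psi\|^2=\langle D\rangle_\psi$. The operators to the left of the $A$'s have norm one. The matrix $|g_{zx}|^2$ is doubly stochastic, so the matrix $(g_{zx}^2)$ has norm at most one by the Schur test.

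Each of the three terms thus contributes at most $|u|\langle D\rangle_\psi^{1/2}$, and $|u|=2|\sin(\theta/2)|$. Dividing by $\theta$ and letting $\theta\to0$ gives the commutator bound. ∎

### 2. Nested commutators

We use the Riesz interpolation formula [17]. For a trigonometric polynomial $p$ of degree at most $m$,

$$p'(0)=\sum_{l=1}^{2m}\frac{(-1)^{l+1}p(\theta_l)}{4m\sin^2(\theta_l/2)},\qquad\theta_l=\frac{(2l-1)\pi}{2m}.\tag{A2}$$

The absolute values of the weights sum to $m$.

Commuting with a rotated doublon number replaces one factor $c$ by a combination of terms $c^\dagger cc$, or one factor $c^\dagger$ by terms $c^\dagger c^\dagger c$. It therefore adds one creation and one annihilation operator to each monomial.

Under conjugation by $e^{i\theta D'}$, an annihilation operator becomes affine in $e^{-i\theta}$, and a creation operator becomes affine in $e^{i\theta}$. A monomial with at most $m$ operators of each kind thus becomes a trigonometric polynomial of degree at most $m$.

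**Lemma 2.** *Let $D_1,\dots,D_k$ be arbitrary rotated doublon numbers, and let $Y_k=[D_k,[\dots,[D_2,D_1]]]$. For every $\psi$,*

$$|\langle Y_k\rangle_\psi|\le16^{k-1}k!\,\max_{j\le k}\langle D_j\rangle_\psi.\tag{A3}$$

*Proof.* The case $k=1$ is trivial. Assume the bound for $k$, and let $p(\theta)$ be the expectation of $Y_k$ in $e^{-i\theta D_{k+1}}\psi$. The monomials of $Y_k$ contain $m=k+1$ operators of each kind. So $p$ has degree at most $m$, and $|p'(0)|=|\langle Y_{k+1}\rangle_\psi|$.

By the induction hypothesis and Eq. (A1),

$$|p(\theta)|\le16^{k-1}k!\,(1+6|\sin(\theta/2)|)^2\max_{j\le k+1}\langle D_j\rangle_\psi.$$

Insert this in Eq. (A2). Minkowski's inequality gives

$$\sum_{l=1}^{2m}\frac{(1+6|\sin(\theta_l/2)|)^2}{4m\sin^2(\theta_l/2)}\le(\sqrt m+3\sqrt2)^2\le16m$$

for $m\ge2$, which completes the induction. ∎

### 3. Proof of Eq. (5)

Put $\varepsilon=UT$, so that $16\varepsilon\le1/n$. As a power series in $U$, we have $W=\exp(-iT\sum_kK_k)$ with Hermitian terms [9,18]

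$$K_k=\frac{(-i)^{k-1}U^k}{T}\int_{[0,T]^k}\rho_k\,[D(t_k),[\dots,[D(t_2),D(t_1)]]]\,d^kt.\tag{A4}$$

The weight $\rho_k$ depends only on the ordering of the times. Its values are $\pm j!(k-1-j)!/(k\cdot k!)$ with $0\le j<k$, so $|\rho_k|\le k^{-2}$. By definition $K=\sum_{k\le n}K_k$, and $K_1=U\bar D$.

Bound the maximum in Eq. (A3) by the sum and integrate over the times. This gives

$$|\langle K_k\rangle|\le(16\varepsilon)^{k-1}(k-1)!\;U\langle\bar D\rangle.$$

The numbers $j!/n^j$ decrease for $j\le n$, so $\sum_{j=1}^{n-1}j!/n^j\le1/n+2(n-2)/n^2\le3/n$. This proves Eq. (5).

### 4. Proof of Eq. (6)

We first control the state during one period. Let $h(\tau,s)=\langle D(\tau)\rangle^{1/2}_{W(s)\psi}$. Differentiate $W(s)^\dagger b_z(\tau)W(s)\psi$ in $s$, where $b_z(\tau)=\Gamma(\tau)^\dagger b_z\Gamma(\tau)$, and apply Lemma 1. For $0\le s\le T$ we obtain

$$h(\tau,s)\le h(\tau,0)+3UI,\qquad I=\int_0^Th(s,s)\,ds.$$

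Setting $\tau=s$ and integrating gives $I\le T\langle\bar D\rangle_\psi^{1/2}+3\varepsilon I$. Since $3\varepsilon\le1/32$, it follows that $3UI\le\langle\bar D\rangle_\psi^{1/2}/31$. Therefore

$$h(\tau,s)^2\le\tfrac{32}{31}\left(\langle D(\tau)\rangle_\psi+\tfrac1{31}\langle\bar D\rangle_\psi\right).\tag{A5}$$

The right side is independent of $s$, and its average over $\tau$ is at most $1.1\langle\bar D\rangle_\psi$.

Now expand $W^\dagger K_kW$ in a Dyson series, with exact remainder at order $r=n+1-k$:

$$\mathcal R_k=(iU)^r\!\!\int_{T>s_1>\dots>s_r>0}\!\!W(s_r)^\dagger[D(s_r),[\dots,[D(s_1),K_k]]]\,W(s_r)\,d^rs.$$

The full Magnus series commutes with $W$ order by order. All terms of order at most $U^n$ in $W^\dagger KW-K$ therefore cancel, and this difference equals $\sum_{k\le n}\mathcal R_k$.

Each $\mathcal R_k$ contains a nested commutator of $n+1$ doublon numbers. Apply Eq. (A3) with the maximum replaced by the sum, and then Eq. (A5). The resulting integrand is symmetric in $s_1,\dots,s_r$, so the ordered integral gives a factor $1/r!$:

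$$|\langle\mathcal R_k\rangle|\le1.1\,(16\varepsilon)^n\,n!\,\frac{(n+1)^2}{k^2\,r!}\;U\langle\bar D\rangle.$$

We have $(n+1)/k\le r+1$, $\sum_{r\ge1}(r+1)^2/r!=5e-1$, and $n!/n^n\le e\sqrt n\,e^{-n}$. The sum over $k$ is thus at most $40\sqrt n\,e^{-n}U\langle\bar D\rangle$. Equation (5) gives $U\bar D\le2K$, and Eq. (6) follows.

### 5. Proof of Eq. (7)

Applying Eq. (A2) in operator norm gives

$$\|{\rm ad}_{D_j}\cdots{\rm ad}_{D_1}X\|\le q(q+1)\cdots(q+j-1)\|X\|\le2^{q+j}j!\,\|X\|.$$

The two evolutions in Eq. (7) agree through order $U^n$, so it suffices to bound their remainders. The Dyson remainder of $W^\dagger XW$ is at most $2^q(2\varepsilon)^{n+1}\|X\|\le2^{q-n-1}\|X\|$.

By Eq. (A4), $T\,{\rm ad}_{K_k}$ is a combination of $k$-fold products of the maps ${\rm ad}_{D(t)}$, with total weight at most $(2\varepsilon)^k/(2k^2)$. Iterate Duhamel's formula for $e^{iKT}Xe^{-iKT}$, and stop each term as soon as its order $j=k_1+\dots+k_r$ exceeds $n$. Then $j\le2n$, and the term has norm at most

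$$\frac{2^q(4\varepsilon)^jj!}{r!\,\prod_i2k_i^2}\,\|X\|.$$

Here $(4\varepsilon)^jj!\le(8\varepsilon n)^j\le2^{-n-1}$. Summing over $r$ and the $k_i$ gives at most $2^{q-n-1}e^{\pi^2/12}\|X\|$. Adding the two remainders proves Eq. (7). ∎

## Appendix B: Ground states of the averaged interaction

### 1. Spin inequalities

Suppose that $x$ and $y$ are joined by a path of $\ell$ distinct bonds $b$. Then

$$f_{xy}\le4\ell\sum_bf_b.\tag{B1}$$

To see this, fix the site occupations, which commute with every $f$. If some site of the path is not singly occupied, the right side is at least $1\ge f_{xy}$. Otherwise $f_{xy}$ is the projector $(1-P_{xy})/2$, where $P_{xy}$ swaps the two spins. This swap is a product of bond swaps, each used at most twice. Hence $\|f_{xy}\psi\|\le2\sum_b\|f_b\psi\|$, and Cauchy–Schwarz gives Eq. (B1).

Summing over translations, with $|r|$ the graph distance, gives

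$$\sum_xf_{x,x+r}\le4|r|^2\mathcal M\qquad(r\ne0).\tag{B2}$$

For a connected set $X$, let $\Pi_X$ project onto single occupancy of $X$ with maximal spin $|X|/2$. On singly occupied states, $\sum_{x\ne y\in X}f_{xy}=\frac{|X|}2(\frac{|X|}2+1)-\mathbf S_X^2$, whose smallest nonzero eigenvalue is $|X|$. On the other occupation sectors, some bond has $f_b=1/4$. Using Eq. (B1), we obtain for $|X|\ge2$

$$1-\Pi_X\le4|X|^2\sum_{b\subset X}f_b.\tag{B3}$$

At half filling we also have $\sum_x(n_x-1)^2=2D\le4\mathcal M$.

Finally, define the singlet annihilators $s_{xy}=c_{x\downarrow}c_{y\uparrow}+c_{y\downarrow}c_{x\uparrow}$. Then $s_{xx}=2b_x$, and for $x\ne y$,

$$s_{xy}^\dagger s_{xy}=2\left(\tfrac14n_xn_y-\mathbf S_x\cdot\mathbf S_y\right)\le8f_{xy}.$$

Summing the equality and adding the terms with $x=y$ gives

$$\sum_{x,y}s_{xy}^\dagger s_{xy}=2\left[\tfrac N2\left(\tfrac N2+1\right)-\mathbf S_{\rm tot}^2\right].\tag{B4}$$

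### 2. Proof of Theorem 2(a)

We have $\bar D\psi=0$ exactly when $b_z(t)\psi=0$ for all $z$ and $t$. Under the free evolution, $c_k$ acquires the factor $\exp(-2iR[\sin(k-Et)-\sin k])$. After a Fourier transform in $z$, the condition for total momentum $Q$ becomes

$$\sum_ke^{-is\cos(k-Q/2)}\,c_{k\downarrow}c_{Q-k,\uparrow}\,\psi=0,\qquad s=4R\left[\sin(Q/2-Et)-\sin(Q/2)\right].$$

As $t$ varies, $s$ fills an interval, on which exponentials with distinct frequencies are linearly independent. The frequencies of $k$ and $k'$ coincide only if $k'=k$ or $k'=Q-k$.

The condition is therefore equivalent to $(c_{k\downarrow}c_{k'\uparrow}+c_{k'\downarrow}c_{k\uparrow})\psi=0$ for all $k,k'$, that is, to $s_{xy}\psi=0$ for all $x,y$. By Eq. (B4), this means that the total spin is $N/2$. ∎

### 3. Proof of Theorem 2(b)

Put $\phi=Et$, and consider the family of vectors

$$v_z(\phi)=b_z(t)\psi=\tfrac12\sum_{x,y}g_{zx}(\phi)g_{zy}(\phi)\,s_{xy}\psi.$$

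Then $\|v(0)\|_2^2=\langle D\rangle$, and $\langle\bar D\rangle$ is the average of $\|v(\phi)\|_2^2$ over $[0,2\pi]$.

The matrix $g$ is translation invariant and solves $g'=iR\eta g$, where $\eta$ has nearest-neighbor entries $e^{\pm i\phi}$. In the submultiplicative norm $\sum_r(1+|r|)|g_{0r}|$, the matrix $g$ is bounded by $C$, while $g'$ and $g''$ are bounded by $CR$. Section B.1 gives $\|s_{x,x+r}\psi\|_2\le C(1+|r|)\langle\mathcal M\rangle^{1/2}$ for every $r$. The triangle inequality then yields

$$\|v'(\phi)\|_2+\|v''(\phi)\|_2\le CR\,\langle\mathcal M\rangle^{1/2}.\tag{B5}$$

Integrating $v'$ proves the upper bound in Eq. (8).

For the lower bound, note that $v'_z(0)=iR\,G_z\psi$ with $G_z=\sum_{y\sim z}s_{zy}$. Consider the nonnegative operator

$$G_z^\dagger G_z+\sum_{|y-z|\le1}(n_y-1)^2,$$

which acts on $2d+1$ sites. A vector $\chi$ in its kernel has these sites singly occupied. The vectors $s_{zy}\chi$ have different pairs of empty sites and are therefore orthogonal. Each must vanish, so $f_{zy}\chi=0$ for all $y\sim z$.

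By finite dimensionality, the operator is at least $c\sum_{y\sim z}f_{zy}$, with $c$ depending only on $d$. Summing over $z$ gives

$$\langle D\rangle+R^2\langle\mathcal M\rangle\le C\left(\|v(0)\|_2^2+\|v'(0)\|_2^2\right).$$

Taylor's formula on $[0,\xi]$, with $\xi\le1$, gives

$$\|v(0)\|_2^2+\|v'(0)\|_2^2\le C\xi^{-3}\int_0^\xi\|v\|_2^2\,d\phi+C\xi^2\sup_\phi\|v''\|_2^2.$$

By Eq. (B5), the last term can be absorbed into $R^2\langle\mathcal M\rangle$ for a fixed small $\xi$. This proves the lower bound. ∎

## Appendix C: One-magnon problem

We work in the length gauge and measure energy from the polarized state. A one-flip state consists of a down-spin fermion at $x$ and an up-spin hole at $y$. Their hopping amplitudes are $-t_h$ and $+t_h$, and their potential energy is $E\sum_a(x_a-y_a)+U(1-\delta_{xy})$.

For a wave function $e^{ik\cdot y}\varphi(x-y)$, the relative coordinate $r$ hops along axis $a$ with an amplitude of modulus $t_h|e^{ik_a}-1|=Ez_a/2$. The phases of these amplitudes can be gauged away. The reduced Hamiltonian is then $h_k+U-U|0\rangle\langle0|$, where $h_k$ is a Wannier–Stark Hamiltonian.

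The operator $h_k$ has the eigenbasis $\prod_a\mathcal J_{r_a-m_a}(z_a)$, with energies $E\sum_am_a$ [2]. The spectral weight of $|0\rangle$ at energy $mE$ is $w_m$. The eigenvalue condition for this rank-one perturbation is Eq. (9).

With $\zeta=\sum_az_a^2$, we have $w_0=1-\zeta/2+O(\zeta^2)$ and $w_{\pm1}=\zeta/4+O(\zeta^2)$, and the remaining weight is $O(\zeta^2)$. For $U/E\notin\mathbb Z$, the implicit function theorem gives

$$\omega=\frac{UE^2}{2(E^2-U^2)}\,\zeta+O(\zeta^2),$$

which is Eq. (10).

For $E>U$, the left side of Eq. (9) increases strictly on $(U-E,U)$. At $\omega=0$ it equals

$$w_0+\sum_{m\ge1}\frac{2U^2w_m}{U^2-m^2E^2}\le w_0.$$

For $k\ne0$ we have $w_0<1$, because the probability distribution $w_m$ has variance $\zeta/2>0$. If $w_0\neq0$, the left side diverges to $+\infty$ as $\omega\uparrow U$. This proves Theorem 3. ∎

For $d=1$, the next order uses $w_0=1-\frac{z^2}2+\frac{3z^4}{32}$, $w_{\pm1}=\frac{z^2}4-\frac{z^4}{16}$ and $w_{\pm2}=\frac{z^4}{64}$, up to $O(z^6)$. With $\lambda=4t_h^2\sin^2(k/2)$, the result is

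$$\omega=\frac{2U\lambda}{E^2-U^2}-\left[\frac{8U^3}{(E^2-U^2)^3}+\frac{6U}{(E^2-U^2)(4E^2-U^2)}\right]\lambda^2+O(\lambda^3).\tag{C1}$$

At $E=0$ this agrees with the untilted bound-state energy $U-\sqrt{U^2+4\lambda}$.

## Appendix D: Static perturbation theory

### 1. Local operators

Set $U=1$. Here constants may depend on $d$, $E/U$, $\kappa$ and $\nu$. We regard operators as periodic functions of $\phi=Et$, and write

$$P=-i\partial_\phi,\qquad H_0=EP+D,\qquad \mathsf H=EP+H=H_0+t_hV.$$

Along the exact evolution, $\frac d{dt}\langle A\rangle=i\langle[\mathsf H,A]\rangle$. A component of $A$ that changes $P$ by $p$ and $D$ by $q$ has eigenvalue $pE+q$ under ${\rm ad}_{H_0}$.

Let $\mathfrak A_k$ consist of sums $A=\sum_XA_X$ over connected sets of at most $k+1$ sites. Each $A_X$ acts on $X$, conserves particle number, has only components with $|p|,|q|\le k$, and satisfies $A_X\Pi_X=\Pi_XA_X=0$. For $k\ge1$ we require $|X|\ge2$. The norm is

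$$\|A\|_{\rm loc}=\max_x\sum_{X\ni x}\sup_\phi\|A_X\|.$$

Then $D\in\mathfrak A_0$ and $V\in\mathfrak A_1$, since hopping annihilates a triplet bond. We need three properties.

1. For $A\in\mathfrak A_k$ and $B\in\mathfrak A_l$, counting overlapping sets shows that $[A,B]\in\mathfrak A_{k+l}$, with $\|[A,B]\|_{\rm loc}\le2(k+l+2)\|A\|_{\rm loc}\|B\|_{\rm loc}$.

2. The part $A^0$ with $p=q=0$ is an average over norm-preserving flows, so $\|A^0\|_{\rm loc}\le\|A\|_{\rm loc}$. On $A-A^0$, the inverse of ${\rm ad}_{H_0}$ has norm at most $Ck^\nu$. To see this, integrate the flow of $H_0$ against a rescaled $L^1$ function whose Fourier transform equals $1/\omega$ for $|\omega|\ge1$, and use Eq. (11).

3. For $k\ge1$, Eq. (B3) gives $|\langle A\rangle|\le4(k+1)^2\|A\|_{\rm loc}\langle\mathcal M\rangle$.

### 2. Normal form

We construct formal series $S=\sum_{k\ge1}t_h^kS_k$ and $Z=\sum_{k\ge1}t_h^kZ_k$ such that $e^{{\rm ad}_S}\mathsf H=H_0+Z$. Write $e^{{\rm ad}_S}\mathsf H=H_0+[S,H_0]+B$, and choose

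$$Z_k=B_k^0,\qquad[H_0,S_k]=B_k-Z_k,\qquad S_k^0=0.$$

Then

$$B=t_he^{{\rm ad}_S}V+\sum_{r\ge2}\frac1{r!}\,{\rm ad}_S^{r-1}(Z-B).$$

This determines $B_k\in\mathfrak A_k$ from lower orders, and $S_k$ is anti-Hermitian.

Fix $k$. Through order $k$, properties 1 and 2 bound ${\rm ad}_{S_j}$ by $a\|B_j\|_{\rm loc}$, where $a=Ck^{1+\nu}$. The polynomial $\beta(s)=a\sum_{j\le k}\|B_j\|_{\rm loc}s^j$ is therefore dominated, coefficient by coefficient, by

$$a\|V\|_{\rm loc}\,s\,e^\beta+\beta(e^\beta-1).$$

At $s=1/(16a\|V\|_{\rm loc})$, induction on the partial sums gives $\beta\le1/4$, because $\frac1{16}e^{1/4}+\frac14(e^{1/4}-1)<\frac14$.

Define $\mathcal Z=e^{-{\rm ad}_S}Z$ and $\mathcal D=e^{-{\rm ad}_S}D$. The map $e^{-{\rm ad}_S}$ is majorized by $e^\beta$. By properties 1 and 3, there is thus a constant $C_1$ such that, for $k\ge1$,

$$|\langle A\rangle|\le(C_1k^{1+\nu})^k\langle\mathcal M\rangle\quad\text{for }A=Z_k,\ \mathcal Z_k,\ \mathcal D_k,\ [V,\mathcal Z_{k-1}],\ [V,\mathcal D_{k-1}].\tag{D1}$$

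Let $n_*$ be the largest integer with $C_1(n_*+1)^{1+\nu}t_h\le e^{-1}$. For each fixed $j\ge1$,

$$\sum_{k=j}^{n_*}(C_1k^{1+\nu}t_h)^k\le t_h^j\sum_{k\ge j}(C_1k^{1+\nu})^je^{j-k}\le Ct_h^j.\tag{D2}$$

We set $H_{\rm SW}=D+\sum_{k\le n_*}t_h^kZ_k$, which commutes with $D$.

### 3. Proofs of Theorems 4 and 5(b)

Since $V$ has $p=\pm1$, we have $Z_1=0$ and $Z_2=\frac12[S_1,V]^0$. Each local term of $Z_2$ conserves the particle and doublon numbers on its support. It therefore commutes with the projector onto single occupancy of that support.

On the range of this projector, a term built from two different bonds vanishes, because it changes the occupation of an end site. A single-bond term gives the usual second-order shift,

$$-2t_h^2\left(\frac1{U+E}+\frac1{U-E}\right)f_{xy}=-J_{\rm eff}f_{xy}.$$

Hence $t_h^2Z_2+J_{\rm eff}\mathcal M$ is bounded as a quadratic form by $Ct_h^2\sum_x(n_x-1)^2=2Ct_h^2D$. Together with Eqs. (D1) and (D2), this proves Eq. (12).

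For $E>U$ and small $t_h$, Eq. (12) places $H_{\rm SW}$ between $\frac12$ and $\frac32$ times $D+|J_{\rm eff}|\mathcal M$. This proves Theorem 4.

Let $\mathcal Z_*$ and $\mathcal D_*$ be the truncations of $\mathcal Z$ and $\mathcal D$ at order $n_*$. The same estimates give

$$|\langle\mathcal D_*-D\rangle|\le Ct_h\langle\mathcal M\rangle,\qquad|\langle\mathcal Z_*+J_{\rm eff}\mathcal M\rangle|\le Ct_h^2\langle D+t_h\mathcal M\rangle.\tag{D3}$$

Both formal series commute with $\mathsf H$, so $[\mathsf H,\mathcal Z_*]=t_h^{n_*+1}[V,\mathcal Z_{n_*}]$, and likewise for $\mathcal D_*$. By Eq. (D1), both expectation values change at a rate of at most $e^{-n_*}\langle\mathcal M\rangle$.

For $t\le t_h^3e^{n_*}$, each therefore changes by at most $t_h^3M$, where $M=\sup_{s\le t}\langle\mathcal M\rangle_s$. Since $\langle D\rangle_0=0$ and $|J_{\rm eff}|\ge ct_h^2$, Eq. (D3) gives, for all $s\le t$,

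$$\langle D\rangle_s\le Ct_hM,\qquad|\langle\mathcal M\rangle_s-\langle\mathcal M\rangle_0|\le Ct_hM.$$

For small $t_h$ it follows that $M\le2\langle\mathcal M\rangle_0$. Finally, $t_h^3e^{n_*}\ge\exp(ct_h^{-1/(1+\nu)})$, which proves Theorem 5(b). ∎

## References

[1] K. Takasan and M. Tezuka, arXiv:2111.03857.

[2] M. Glück, A. R. Kolovsky, and H. J. Korsch, Phys. Rep. **366**, 103 (2002).

[3] S. Scherg *et al.*, Nat. Commun. **12**, 4490 (2021); T. Kohlert *et al.*, Phys. Rev. Lett. **130**, 010201 (2023).

[4] S. Trotzky *et al.*, Science **319**, 295 (2008); I. Dimitrova *et al.*, Phys. Rev. Lett. **124**, 043204 (2020).

[5] T. Chalopin *et al.*, arXiv:2405.19322.

[6] K. Takasan and M. Sato, Phys. Rev. B **100**, 060408(R) (2019).

[7] B. S. Newberger, J. Math. Phys. **23**, 1278 (1982).

[8] J. Chang and H. Zhao, arXiv:2610.26328.

[9] T. Kuwahara, T. Mori, and K. Saito, Ann. Phys. **367**, 96 (2016).

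[10] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017); M. Gallone and B. Langella, arXiv:2306.14022; M. Gallone, arXiv:2604.13781.

[11] D. V. Else, W. W. Ho, and P. T. Dumitrescu, Phys. Rev. X **10**, 021032 (2020).

[12] W. De Roeck, A. Hannani, A. Lerose, and N. Vandenbosch, arXiv:2602.23352; C. Shang, D. Kim, and T. Kuwahara, arXiv:2612.05813.

[13] A. Mielke, J. Phys. A **24**, L73 (1991); H. Tasaki, Phys. Rev. Lett. **69**, 1608 (1992); **75**, 4678 (1995).

[14] M. Gonçalves and S. Gopalakrishnan, arXiv:2606.11302.

[15] T. Kuwahara, arXiv:1509.00521.

[16] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[17] A. Zygmund, *Trigonometric Series*, Vol. II (Cambridge University Press, 1959), Chap. X.

[18] I. Bialynicki-Birula, B. Mielnik, and J. Plebański, Ann. Phys. **51**, 187 (1969).
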